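\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fun}[1]{X^{\check C(#1)}}
\newcommand{\cHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Smooth loop stacks and gerbes via spaces of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

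\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Roberts et
Vozzo selon lequel le champ des lacets d'un champ diff\'erentiable est
pr\'esent\'e par un groupo\"ide de Fr\'echet--Lie. Elle repose sur un seul
lemme, cons\'equence du th\'eor\`eme d'inversion locale en dimension finie,
qui donne aussi leurs r\'esultats sur les gerbes.

{\bf Abstract.} We give a short proof of the theorem of Roberts and Vozzo that
the anafunctors from the circle to a Lie groupoid form a Fr\'echet--Lie
groupoid presenting the loop stack. It rests on one lemma, a consequence of the
finite-dimensional inverse function theorem, which also yields their results
on gerbes. The proof shows in addition that the atlas is representable, and
that no local triviality hypothesis is needed for gerbes.
\end{quote}

\section{Introduction}

The smooth loops in a manifold form a Fr\'echet manifold. When the manifold is
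replaced by the stack $\cX$ of a Lie groupoid $X$, a loop becomes a chain of
paths in the object manifold, joined on overlaps by paths in the arrow
manifold. Different chains can describe the same loop, so the chains are the
objects of a groupoid $\Map(S^1,X)$. Topological versions of this groupoid
appear in \cite{LU,BGNX,Noohi}.

Roberts and Vozzo proved that $\Map(S^1,X)$ is a Fr\'echet--Lie groupoid and
that it weakly presents the loop stack $\cHom(S^1,\cX)$
\cite[Theorems 5.9 and 5.12]{RV}.\footnote{Numbered references to \cite{RV}
are to the version dated 25 November 2016.} They deduced that a bundle gerbe on
$M$ with connected structure group gives one on the loop space $LM$. Their
method is to write the object and arrow spaces as iterated fibre products of
path spaces. It uses Stacey's theorem that postcomposition with a submersion is
a submersion \cite{Stacey}, Seeley's extension operator \cite{Seeley}, and
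lemmas on maps between iterated fibre products and on refinement of covers.
Stacey's theorem is itself substantial; see \cite{AS} with its erratum, and the
later proofs in \cite{Steffens,KS}. The generalisation to compact source
manifolds announced in \cite{RV2} takes the same route. Related constructions
treat maps defined without a cover \cite{AGS}, or orbifold targets
\cite{Sugimoto}.

Here we prove the theorems of \cite{RV}, for the same groupoid with the same
smooth structure, without any of those four ingredients. Two observations
replace them. The first concerns objects. A chain appears to be constrained by
both the source and the target map all along each overlap. Once redundant data
are discarded, only one of these maps is involved near each end of the overlap,
and neither in the middle. A cut-off function then makes all the constraints
linear at once. The second concerns arrows. A loop in $\cX$ is a principal
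$X$-bundle on the circle, and an arrow out of a given chain is just a section
of its bundle over some disjoint union of arcs. There are no constraints at
all, and in the obvious chart the source map is a projection.

Both observations use the same lemma on charts for spaces of sections, which we
prove in full. That lemma is a parametrised form of a classical construction
\cite{Palais,Hamilton}, and we claim no novelty for it. Relative spaces of
sections are a familiar tool for algebraic Hom-stacks \cite{Olsson}, and the
closest smooth treatment we know is that of Steffens \cite[\S3.2]{Steffens}.
The description of maps by principal bundles is also standard
\cite{BX,Lerman}, and Sugimoto applies it to orbifold mapping spaces
\cite{Sugimoto}. Our contribution is the reduction of the theorems to this one
lemma.

The argument gives slightly more than was stated in \cite{RV}. The atlas is
representable, so the word `weakly' can be dropped, and the triviality
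assumptions in the results on gerbes are unnecessary.

The sections are arranged as follows:
\begin{itemize}
\item Section 2---Fixes conventions and relates the loop groupoid to principal
bundles.
\item Section 3---Constructs charts on spaces of sections.
\item Section 4---Proves the main theorem: $\Map(S^1,X)$ is a Fr\'echet--Lie
groupoid presenting $\cHom(S^1,\cX)$.
\item Section 5---Applies the same charts to gerbes.
\end{itemize}

\section{Background and preliminaries}

\subsection{Smooth spaces}

Manifolds are Hausdorff, and finite-dimensional unless called Fr\'echet.
Fr\'echet manifolds need not be second countable. A \emph{submersion} between
them is a map which in suitable charts is a projection $F\oplus F'\to F$.
Submersions are stable under composition and pullback. An \emph{arc} is a
compact interval of positive length in $S^1$, other than $S^1$ itself.

As in \cite{RV}, we form mapping spaces, subspaces and fibre products among
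diffeological spaces, which we simply call \emph{spaces}. A subset of a space
is \emph{open} if its preimage under every plot is open. Thus smoothness and
openness are both tested on plots, and smooth maps are continuous. An
\emph{open embedding} is a diffeomorphism onto an open subset. We use three
foundational facts.
\begin{itemize}
\item[(D1)] Fr\'echet manifolds form a full subcategory of spaces, and their
open sets are the usual ones \cite{Losik}, \cite[4.11]{KM}.
\item[(D2)] An arc has its usual topology. If $L$ is a locally compact
Hausdorff space and $Z$ is any space, then $Z\times L$ has the product
topology \cite[\S3.3 and Lemma 4.1]{CSW}.
\item[(D3)] Let $K$ be $S^1$ or a finite disjoint union of arcs. Smoothness on
$K$ is the usual smoothness up to the boundary, and the space $\Gamma(E)$ of
sections of a vector bundle $E\to K$ is the usual Fr\'echet space. This is the
exponential law \cite[3.12 and 24.5]{KM}.
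\end{itemize}
By (D1), a Hausdorff space is a Fr\'echet manifold as soon as each point has an
open neighbourhood admitting an open embedding into one.

\subsection{The loop groupoid}

Let $X$ be a Lie groupoid, with source and target $s,t\colon X_1\to X_0$. We
compose arrows in diagrammatic order. A \emph{minimal cover}
$V=\coprod_i I_i\to S^1$ is a finite family of arcs whose interiors cover $S^1$
and no three of which meet. Every open cover has such a refinement.

Write $\Fun{V}$ for the space of smooth functors from the \v Cech groupoid of
$V$ to $X$. A smooth map $f\colon Z\to\Fun{V}$ thus consists of smooth maps
\[
 f_i\colon Z\times I_i\to X_0,\qquad
 f_{ij}\colon Z\times(I_i\cap I_j)\to X_1,
\]
such that $f_{ij}$ goes from $f_i$ to $f_j$, $f_{ii}$ is an identity and
$f_{ji}=f_{ij}^{-1}$.

For each pair $V,W$ of minimal covers choose a minimal common refinement. A
\emph{transformation} from $f\in\Fun{V}$ to $g\in\Fun{W}$ is a smooth natural
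transformation $\alpha$ between their restrictions to it. Let $\Tr(V,W)$ be the
space of all such triples $(f,\alpha,g)$. The groupoid $\LL X=\Map(S^1,X)$ of
\cite[\S5]{RV} has
\[
 \LL X_0=\coprod_V\Fun{V},\qquad \LL X_1=\coprod_{V,W}\Tr(V,W).
\]
Composition is determined by being pointwise after passing to a further common
refinement.

\subsection{Stacks and principal bundles}

A smooth map $x\colon B\to X_0$ defines a \emph{trivial bundle}
$\{(b,h)\mid x(b)=s(h)\}\to B$, with anchor $\mu(b,h)=t(h)$ and with $X$ acting
on the right by composition. A \emph{principal $X$-bundle} is a space $P\to B$,
with an anchor $\mu\colon P\to X_0$ and a fibre-preserving right action, that
is locally on $B$ of this form. Any section $\sigma$ trivialises $P$, by
$(b,h)\mapsto\sigma(b)h$.

The stack $\cX$ is the stack of principal $X$-bundles \cite[\S2.4]{BX}. Hence
$\cHom(S^1,\cX)$ assigns to a manifold $N$ the groupoid of principal
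$X$-bundles on $N\times S^1$. We record the usual correspondence between
bundles and cocycles, since our covers are closed.

\begin{lemma}\label{lem:cocycle}
The following hold naturally in the space $Z$.
\begin{enumerate}
\item A principal $X$-bundle on $Z\times S^1$ with a section
$\sigma=(\sigma_i)$ over $Z\times V$ determines a map $f\colon Z\to\Fun{V}$ by
\[
 f_i=\mu\circ\sigma_i,\qquad \sigma_j=\sigma_if_{ij}.
\]
Every smooth $f$ arises from such a pair $(P_f,\sigma_f)$, unique up to unique
isomorphism.
\item For $f\colon Z\to\Fun{V}$ and $g\colon Z\to\Fun{W}$, and any minimal
common refinement of $V$ and $W$, the equation
$\omega(\sigma_f)\alpha=\sigma_g$ gives a bijection between isomorphisms
$\omega\colon P_f\to P_g$ and smooth families of transformations $\alpha$ from
$f$ to $g$. It respects composition.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f$, glue the trivial bundles of the $f_i$ over the interiors of the arcs
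by $(b,h)_j\sim(b,f_{ij}(b)h)_i$. The identity sections satisfy
$\sigma_j=\sigma_if_{ij}$. This formula also extends $\sigma_j$ smoothly to the
ends of $I_j$, each of which is interior to another arc. If $(P',\sigma')$
gives the same $f$, the unique isomorphism is $\sigma_ih\mapsto\sigma'_ih$.

For the second part, restricting the section to a refinement restricts the
functor, so we may assume that all three covers agree. Naturality of $\alpha$
says exactly that the pair $(P_f,\sigma_f\alpha)$ determines $g$. The bijection
therefore follows from the first part, and its defining equation shows that it
respects composition.
\end{proof}

In particular the groupoid operations of $\LL X$ are smooth, and
$f\mapsto P_f$ defines a map of stacks
\[
 q\colon\LL X_0\longrightarrow\cHom(S^1,\cX)
\]
whose fibre product with itself is $\LL X_1$.

\section{Construction of charts on spaces of sections}

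\begin{definition}
A map of spaces $Q\to B$ is a \emph{family of manifolds} if, locally on $B$, it
is a pullback of a submersion of finite-dimensional manifolds.
\end{definition}

Principal $X$-bundles are examples, and families are stable under pullback.
Pulling back submersion charts shows that $Q$ is covered by \emph{boxes}: open
sets isomorphic over $B$ to $B'\times\RR^k$, with $B'\subset B$ open. If $B$ is
Hausdorff then so is $Q$, since points in one fibre are separated by the
locally defined map to a manifold.

In this section $N$ is a Fr\'echet manifold, $K$ is $S^1$ or a nonempty finite
disjoint union of arcs, and $(\pr_N,\pr_K)\colon Q\to N\times K$ is a family of
manifolds. Put
\[
 \Gamma_N(Q)=\{(n,\sigma)\in N\times Q^K\mid
   \sigma(\tau)\text{ lies over }(n,\tau)\text{ for all }\tau\in K\}.
\]
Fix a point $(n,\sigma)$ of this space. Let $E\to K$ be the vector bundle whose
fibre $E_\tau$ is the tangent space at $\sigma(\tau)$ to the manifold
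$Q_{(n,\tau)}$.

\begin{definition}
A \emph{chart along $\sigma$} is a smooth map $\phi\colon U\to E$ over $K$,
defined on an open neighbourhood $U\subset Q$ of $\sigma(K)$, whose restriction
to each $Q_{(n,\tau)}$ has value $0$ and derivative $\id_{E_\tau}$ at
$\sigma(\tau)$.
\end{definition}

These conditions are preserved by convex combinations with coefficients
depending smoothly on $\tau$.

\begin{lemma}\label{lem:chart}
Charts along $\sigma$ exist. For any such chart $\phi$, after shrinking $U$:
\begin{enumerate}
\item the map $\Phi=(\pr_N,\phi)\colon U\to N\times E$ is an open embedding;
\item the pairs $(n',\sigma')$ with $\sigma'(K)\subset U$ form an open subset
of $\Gamma_N(Q)$, on which $(n',\sigma')\mapsto(n',\phi\circ\sigma')$ is an
open embedding into $N\times\Gamma(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that finitely many closed sets $C_a$ cover $K$ and that
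$U_a\supset\sigma(C_a)$ are open in $Q$. Then
\begin{equation}\label{eq:nbhd}
 \{z\in Q\mid z\in U_a\text{ for every }a\text{ with }\pr_K(z)\in C_a\}
\end{equation}
is an open neighbourhood of $\sigma(K)$. We use this twice.

For existence, take a finite open cover $\{K_a\}$ of $K$ and boxes
$U_a\supset\sigma(K_a)$ lying over $K_a$. The fibre coordinate
$y_a\colon U_a\to\RR^k$ trivialises $E$ over $K_a$. In this trivialisation put
$\phi_a(z)=y_a(z)-y_a(\sigma(\pr_Kz))$. Take a partition of unity $\chi_a$ on
$K$ with supports $C_a\subset K_a$. Then $\sum_a(\chi_a\circ\pr_K)\phi_a$ is a
chart along $\sigma$, defined on the set \eqref{eq:nbhd}.

Now let $\phi$ be any chart along $\sigma$. In a box around $\sigma(\tau)$ we
can write
\[
 \Phi(b,y)=(b,F(b,y)),\qquad b\in N\times K,\quad y\in\RR^k,
\]
with $\partial_yF=\id$ at $\sigma(\tau)$. The function $\partial_yF$ is smooth,
hence continuous. By (D2) we have $\|\partial_yF-\id\|<1/2$ on an open
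neighbourhood $B'\times D$ of $\sigma(\tau)$, where $D$ is a ball. For
$b\in B'$ the map $F(b,-)$ is then injective on $D$, with invertible
derivative. So for each plot $\beta\colon R\to B'$, the ordinary inverse
function theorem shows that
\[
 R\times D\to R\times\RR^k,\qquad (u,y)\mapsto(u,F(\beta(u),y))
\]
is an open embedding. Openness of the image and smoothness of the inverse are
tested on plots, so $\Phi$ is an open embedding on $B'\times D$.

By compactness we can now choose new $C_a$ and $U_a\subset U$ such that $\Phi$
is an open embedding on each $U_a$. Shrink $U$ to the set \eqref{eq:nbhd}. Two
of its points with the same image lie over the same point of $K$, hence in a
common $U_a$, and so they coincide. This proves the first assertion.

Composition with $\Phi$ and $\Phi^{-1}$ gives inverse smooth maps between the
sections with values in $U$ and those with values in $\Phi(U)$. Both sets of
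sections are open. Indeed, on a plot with domain $R$, each condition says that
$\{u\}\times K$ lies in a certain open subset of $R\times K$, and $K$ is
compact.
\end{proof}

\begin{proposition}\label{prop:sections}
The space $\Gamma_N(Q)$ is a Fr\'echet manifold, and $\Gamma_N(Q)\to N$ is a
submersion.
\end{proposition}

\begin{proof}
The evaluation maps to $Q$ separate points, so $\Gamma_N(Q)$ is Hausdorff. By
Lemma~\ref{lem:chart} it is locally isomorphic over $N$ to an open subset of
$N\times\Gamma(E)$, and $\Gamma(E)$ is a Fr\'echet space by (D3).
\end{proof}

\begin{example}\label{ex:loops}
With $N$ a point and $Q=K\times M$ we recover the Fr\'echet manifold $M^K$, and
in particular $LM$. A \emph{chart along a map} $x\colon K\to M$ will mean a
chart along its graph; it takes values in $x^*TM$. If $Y\to M$ is a submersion,
its pullback $Q$ along the evaluation map $LM\times S^1\to M$ has
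$\Gamma_{LM}(Q)=LY$. Hence $LY\to LM$ is a submersion.
\end{example}

\section{Presentation by a Fr\'echet--Lie groupoid}

We begin by removing the redundant data from an object of $\LL X$. Fix a
minimal cover $V=\coprod_iI_i$ and order its arcs. Let $J\subset S^1$ be the
set of points lying in two arcs. Such a point is interior to at least one of
the two, so $J$ has no isolated points and is a finite disjoint union of arcs.
Call the components of $S^1\setminus J$ \emph{gaps}, and the closed outer
thirds of the components of $J$ \emph{collars}. Let $K$ be the union of the
gaps and collars. A component of $K$ consists of one gap and its two adjacent
collars, and is contained in exactly one $I_i$.

\begin{center}
\begin{tikzpicture}[yscale=0.75]
 \draw[thick] (0,3)--(8,3);   \node[left] at (0,3) {$I_i$};
 \draw[thick] (2,2.3)--(10,2.3); \node[right] at (10,2.3) {$I_j$};
 \draw[ultra thick] (2,1.3)--(8,1.3); \node[left] at (2,1.3) {$J$};
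 \draw[ultra thick] (0,0)--(4,0); \draw[ultra thick] (6,0)--(10,0);
 \node[left] at (0,0) {$K$};
 \foreach \p in {2,4,6,8} {\draw[dotted] (\p,0)--(\p,1.3);}
 \draw[->] (3,1.15)--(3,0.15) node[midway,right] {$s$};
 \draw[->] (7,1.15)--(7,0.15) node[midway,right] {$t$};
\end{tikzpicture}
\end{center}

A functor $f$ gives a map $x\colon K\to X_0$, made from the $f_i$, and a map
$h\colon J\to X_1$, made from the $f_{ij}$ with $i<j$. For a collar
$C\subset I_i\cap I_j$ with $i<j$, put $p_C=s$ if the adjacent gap lies in
$I_i$, and $p_C=t$ if it lies in $I_j$. Then
\begin{equation}\label{eq:collar}
 p_C\circ h=x\quad\text{on each collar }C.
\end{equation}
Conversely, suppose $(x,h)$ satisfies \eqref{eq:collar}. Define $f_i$ to be $x$
on the components of $K$ contained in $I_i$, and to be $s\circ h$ or $t\circ h$
on $I_i\cap I_j$ according as $i<j$ or $i>j$. These definitions agree where
they overlap, and the relative interiors of their domains cover $I_i$. So we
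recover a smooth functor, and the same holds with parameters. Thus $\Fun{V}$ is
the subspace of $X_0^K\times X_1^J$ defined by \eqref{eq:collar}.

\begin{proposition}\label{prop:objects}
For every minimal cover $V$, the space $\Fun{V}$ is a Fr\'echet manifold.
\end{proposition}

\begin{proof}
It is Hausdorff, being a subspace of $X_0^K\times X_1^J$. Fix a functor $f$,
with corresponding pair $(x,h)$. Choose charts $\phi_i$ along the $f_i$, shrunk
as in Lemma~\ref{lem:chart}. They restrict to a chart $\phi$ along $x$. Choose
also a chart $\psi$ along $h$.

Over $I_i\cap I_j$, with $i<j$, the vector bundle maps
\[
 Ts\colon h^*TX_1\to f_i^*TX_0,\qquad Tt\colon h^*TX_1\to f_j^*TX_0
\]
are surjective. Choose right inverses $r_s$ and $r_t$. Suppressing the variable
$\tau\in J$, put
\[
 \psi_s=\psi+r_s(\phi_i\circ s-Ts\circ\psi),\qquad
 \psi_t=\psi+r_t(\phi_j\circ t-Tt\circ\psi)
\]
on the neighbourhood of the graph of $h$ where all terms are defined. Both
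brackets have value and derivative zero at $h(\tau)$. Hence $\psi_s$ and
$\psi_t$ are charts along $h$, and by construction
\[
 Ts\circ\psi_s=\phi_i\circ s,\qquad Tt\circ\psi_t=\phi_j\circ t.
\]
The collars are disjoint, so there is a smooth $\chi\colon J\to[0,1]$ equal to
$1$ on those with $p_C=s$ and to $0$ on those with $p_C=t$. Then
$\theta=\chi\psi_s+(1-\chi)\psi_t$ is a chart along $h$, and
$Tp_C\circ\theta=\phi\circ p_C$ over every collar $C$.

By Lemma~\ref{lem:chart}, the map
$(x',h')\mapsto(\xi,\eta)=(\phi\circ x',\theta\circ h')$ is an open embedding
of a neighbourhood of $(x,h)$ in $X_0^K\times X_1^J$ into
$\Gamma(x^*TX_0)\oplus\Gamma(h^*TX_1)$. As $\phi$ is injective, $(x',h')$
satisfies \eqref{eq:collar} if and only if
\[
 Tp_C\circ\eta=\xi\quad\text{on each collar }C.
\]
These equations define a closed linear subspace. Such a subspace is a Fr\'echet
space, and a map into it is smooth exactly when it is smooth into the ambient
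space. We have therefore found a Fr\'echet chart for $\Fun{V}$ around $f$.
\end{proof}

We turn to the arrows. For a principal $X$-bundle $P$ on $N\times S^1$ and a
minimal cover $W$, write $P|_W$ for the pullback of $P$ to $N\times W$.

\begin{lemma}\label{lem:fibre}
Let $N$ be a Fr\'echet manifold. Smooth maps $Z\to\Gamma_N(P|_W)$ correspond
naturally to triples consisting of smooth maps $n\colon Z\to N$ and
$g\colon Z\to\Fun{W}$ and an isomorphism $(n\times\id)^*P\to P_g$.
\end{lemma}

\begin{proof}
Such a map consists of $n$ and a section of $(n\times\id)^*P$ over $Z\times W$.
Apply the first part of Lemma~\ref{lem:cocycle}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be any Lie groupoid. Then $\Map(S^1,X)$ is a Fr\'echet--Lie groupoid
and presents $\cHom(S^1,\cX)$. More precisely, $q$ is an epimorphism whose
fibre product with itself is $\LL X_1$, and the pullback of $q$ along any map
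from a manifold is a surjective submersion of Fr\'echet manifolds.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:objects}, $\LL X_0$ is a Fr\'echet manifold. Take
$N=\Fun{V}$, and let $P$ be the bundle on $N\times S^1$ associated with the
identity map of $N$. Lemmas~\ref{lem:cocycle} and~\ref{lem:fibre} give
\[
 \Tr(V,W)\cong\Gamma_N(P|_W),
\]
with the source map corresponding to the projection to $N$. By
Proposition~\ref{prop:sections}, $\LL X_1$ is a Fr\'echet manifold and the
source map is a submersion. The groupoid operations are smooth maps of spaces,
hence of Fr\'echet manifolds by (D1). The target map is a submersion because it
is the source map composed with inversion. So $\LL X$ is a Fr\'echet--Lie
groupoid.

Now let $N$ be any manifold, with a map to $\cHom(S^1,\cX)$ given by a bundle
$P$ on $N\times S^1$. By Lemma~\ref{lem:fibre} the pullback of $q$ is
\[
 \coprod_W\Gamma_N(P|_W)\longrightarrow N,
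\]
which is a submersion of Fr\'echet manifolds by
Proposition~\ref{prop:sections}. It is surjective, since the restriction of $P$
to $\{n\}\times S^1$ has local sections, and so has a section over some minimal
cover. Surjective submersions have local sections, so $q$ is an epimorphism.
Its fibre product with itself was identified after Lemma~\ref{lem:cocycle}.
\end{proof}

\begin{remark}
The treatment of arrows in \cite{RV} uses the assertion, Lemma~5.7(2) there,
that refining a cover induces a submersion between spaces of functors. This
does not hold for all refinements. If $X$ is the group $\RR$, then
$\Fun{V}=C^\infty(J,\RR)$. Splitting an arc into two that overlap inside a gap
adds a component to $J$, and the induced map is extension by zero, which is
linear and not surjective. The proof above needs no such assertion.
\end{remark}

\section{The loop groupoid of a gerbe}

We recall the definitions from \cite[\S6]{RV}. Let $X$ be a Lie or
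Fr\'echet--Lie groupoid with a smooth map $\pi\colon X_0\to M$ such that
$\pi s=\pi t$. It is a \emph{gerbe} on $M$ if both $\pi$ and
$(s,t)\colon X_1\to X_0\times_MX_0$ are surjective submersions. Its stabilisers
$X(x,x)$ then form a bundle of groups $\Lambda X\to X_0$.

Let $\cA\to M$ be a bundle of abelian groups, by which we mean a submersion
with a smooth fibrewise abelian group structure. An \emph{abelian $\cA$-gerbe}
is a gerbe with an isomorphism $\iota\colon X_0\times_M\cA\to\Lambda X$ of
bundles of groups such that
\begin{equation}\label{eq:abelian}
 \iota(x,u)\,h=h\,\iota(y,u)
 \quad\text{for all }h\colon x\to y\text{ and }u\in\cA_{\pi(x)}.
\end{equation}
When $\cA=M\times A$ this is an \emph{$A$-bundle gerbe}.

From now on $X$ is a finite-dimensional gerbe on $M$. For $f\in\Fun{V}$ the
maps $\pi\circ f_i$ glue to a loop in $M$, so $\LL X$ lies over $LM$.

\begin{proposition}\label{prop:gerbe}
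The map $\LL X_0\to LM$ is a surjective submersion, and the map
$(s,t)\colon\LL X_1\to\LL X_0\times_{LM}\LL X_0$ is a submersion.
\end{proposition}

\begin{proof}
Let $Q_0$ be the pullback of $\pi$ along the evaluation map $LM\times V\to M$.
Then $Y=\Gamma_{LM}(Q_0)$ is the space of loops with lifts
$f_i\colon I_i\to X_0$. Let $Q_1$ be the pullback of $(s,t)$ along the map
$Y\times J\to X_0\times_MX_0$ that evaluates $(f_i,f_j)$ on $I_i\cap I_j$, for
$i<j$. Then $\Fun{V}=\Gamma_Y(Q_1)$, and both maps $\Fun{V}\to Y\to LM$ are
submersions by Proposition~\ref{prop:sections}.

Given a loop in $M$, subdivide the circle at cyclically ordered points $c_i$,
at least three in number, so that the loop has a lift $f_i$ near each
$[c_{i-1},c_i]$. The pair $(f_i,f_{i+1})$ lifts to $X_1$ near $c_i$. For small
$\varepsilon$ these lifts form a functor on the cover by the arcs
$[c_{i-1}-\varepsilon,c_i+\varepsilon]$. This proves surjectivity.

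Now $N=\Fun{V}\times_{LM}\Fun{W}$ is a Fr\'echet manifold. Its two projections
$f,g$ give bundles $P_f,P_g$ on $N\times S^1$. Let $Q\to N\times S^1$ have as
its fibre over $b$ the set of isomorphisms
$\omega\colon(P_f)_b\to(P_g)_b$. Over the interiors of the $i$th arc of $V$ and
the $k$th arc of $W$, the equation $\omega(\sigma_{f,i})\alpha=\sigma_{g,k}$
identifies $Q$ with the pullback of $(s,t)\colon X_1\to X_0\times_MX_0$ along
$(f_i,g_k)$. The transition maps $\alpha\mapsto f_{ji}\,\alpha\,g_{kl}$ are
smooth, so $Q$ is a family of manifolds. By Lemma~\ref{lem:cocycle},
\begin{equation}\label{eq:iso}
 \Tr(V,W)\cong\Gamma_N(Q)
\end{equation}
over $N$, and Proposition~\ref{prop:sections} applies again.
\end{proof}

Surjectivity of $(s,t)$ comes from the following elementary fact.

\begin{lemma}\label{lem:connected}
A family of manifolds over $S^1$ with nonempty connected fibres has a smooth
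section.
\end{lemma}

\begin{proof}
Subdivide the circle so that there is a section $\sigma_i$ near each
$[c_{i-1},c_i]$. It suffices to pass from $\sigma_i$ to $\sigma_{i+1}$ within
an arbitrarily small interval around $c=c_i$. The fibre over $c$ is connected,
so it contains points $\sigma_i(c)=z_0,z_1,\dots,z_m=\sigma_{i+1}(c)$, with
$m\geq1$, such that $z_{l-1}$ and $z_l$ lie in a common box $U_l$. Choose local
sections $\rho_l$ through $z_l$, with $\rho_0=\sigma_i$ and
$\rho_m=\sigma_{i+1}$. On a small enough interval around $c$, both $\rho_{l-1}$
and $\rho_l$ take values in $U_l$, for every $l$. Cut this interval into $m$
pieces. On the $l$th piece pass from $\rho_{l-1}$ to $\rho_l$ by a convex
combination in $U_l$, with smooth coefficients that are constant near the ends.
\end{proof}

\begin{theorem}\label{thm:gerbe}
If the gerbe $X$ has connected stabilisers, then $\LL X$ is a gerbe on $LM$.
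Thus $\cHom(S^1,\cX)$ is a Fr\'echet differentiable gerbe.
\end{theorem}

\begin{proof}
The fibres of the family $Q$ in \eqref{eq:iso} are manifolds $X(x,y)$ with
$\pi(x)=\pi(y)$. These are nonempty and diffeomorphic to $X(x,x)$, hence
connected. By Lemma~\ref{lem:connected}, $\Gamma_N(Q)\to N$ is surjective. The
rest is Proposition~\ref{prop:gerbe} and Theorem~\ref{thm:main}.
\end{proof}

This is \cite[Theorem 7.3]{RV} without the assumption that $(s,t)$ is trivial
along paths. Likewise, the next result is \cite[Theorem 7.5]{RV} without local
triviality of $\cA$.

\begin{theorem}
If $X$ is an abelian $\cA$-gerbe on $M$ and $\cA$ has connected fibres, then
$\LL X$ is an abelian $L\cA$-gerbe on $LM$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gerbe}, $\LL X$ is a gerbe. By Example~\ref{ex:loops},
$L\cA\to LM$ is a bundle of abelian groups under the pointwise operations.

By Lemma~\ref{lem:cocycle}, automorphisms of $f\colon Z\to\Fun{V}$ can be
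computed on $V$ itself. They are the families $\alpha_i=\iota(f_i,u_i)$, with
$u_i\colon Z\times I_i\to\cA$ smooth and lying over $\pi\circ f_i$, that
satisfy $\alpha_if_{ij}=f_{ij}\alpha_j$. By \eqref{eq:abelian} this says that
$u_i=u_j$ on overlaps, so that the $u_i$ form a smooth map $Z\to L\cA$. We
obtain an isomorphism of bundles of groups
\[
 \LL X_0\times_{LM}L\cA\cong\Lambda\LL X.
\]
Equation \eqref{eq:abelian} for $\LL X$ can be checked pointwise on a common
refinement, where it is equation \eqref{eq:abelian} for $X$.
\end{proof}

Since $L(M\times A)=LM\times LA$, we conclude:

\begin{corollary}
For a connected abelian Lie group $A$, the construction $\LL$ takes $A$-bundle
gerbes on $M$ to $LA$-bundle gerbes on $LM$.
\end{corollary}

\end{document}
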